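\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Tridiagonal operators with algebraic spectrum]{Tridiagonal operators with algebraic spectrum and the Charlier, Meixner and Stieltjes--Carlitz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Jacobi matrices with rational entries and an explicit discrete spectrum are classified. It is assumed that the eigenvalues tend to $+\infty$ and that infinitely many of them are given by an algebraic function of the index, of less than cubic growth. The spectrum is then shown to be linear or quadratic. In the linear case, the orthogonality measure is a Krall--Charlier or Krall--Meixner measure. In the quadratic case, it is one of the six elliptic measures of Stieltjes and Carlitz. No difference equation, duality or algebraic relation is postulated.
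\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine when a tridiagonal operator with rational entries has an explicit discrete spectrum. Such operators are what the tridiagonalization method of Ismail and Koelink \cite{IK} produces from the classical polynomials. Genest, Ismail, Vinet and Zhedanov \cite{GIVZ} showed that the hypergeometric operator leads in this way to the recurrence relation of the Wilson polynomials and to the Racah--Wilson algebra. With one more term, the same construction gives the Heun operator \cite{GVZ}. Its matrix is still tridiagonal and rational, but in general no formula for its eigenvalues is known. One is thus led to ask which rational Jacobi matrices are exactly solvable, and whether they all come from the Askey scheme.

The known characterization theorems assume a second structure besides the recurrence relation. It is a duality in Leonard's theorem \cite{Leo}, a two-diagonal operator in \cite{VZ}, and a differential equation in the Bochner--Krall problem, recently solved by Castillo and Shapiro \cite{CS}. The Stieltjes--Carlitz polynomials \cite{Car} are not captured by these theorems, although they have polynomial recurrence coefficients and an explicit measure. A purely spectral question was raised for Schr\"odinger operators by Chalykh and Veselov \cite{CV}, who asked for the rational potentials with equidistant spectrum.

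We here solve the spectral problem for Jacobi matrices, for all algebraic spectra that tend to $+\infty$ more slowly than the cube of the index. The answer is an explicit list. It consists of the Charlier and Meixner measures with their Krall extensions \cite{DI,Dur}, and of the six Stieltjes--Carlitz measures. Nothing is assumed about the masses: their hypergeometric or elliptic form is a consequence of the position of the mass points.

The idea is to let the index of the matrix be complex. An exact formula for infinitely many eigenvalues propagates to an exact formula for the Floquet eigenvalues, and this controls the zeros and poles of the entries. The exponential estimates are in the spirit of Ramis and Sibuya \cite{RS}. The cancellation of poles is a discrete counterpart of the trivial monodromy property of Duistermaat and Gr\"unbaum \cite{DG}. For characteristic functions of Jacobi matrices, see also \cite{SS1}.

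The paper is organized as follows. The solvable families are recalled in Section 2, where the classification is stated. The growth of the entries is found in Section 3. The Floquet eigenvalues are computed in Section 4. In Section 5, the spectrum is shown to be linear or quadratic and a formula for the masses is derived. The linear case is completed in Section 6 and the quadratic case in Section 7.

\section{Rational Jacobi matrices with explicit spectrum}
In this section, the solvable families are presented and the main result is stated.

Throughout, $\mu$ is a positive measure with finite moments, supported on a sequence $x_0<x_1<\cdots$ tending to $+\infty$, and such that the polynomials are dense in $L^2(\mu)$. Its monic orthogonal polynomials satisfy
\[
P_{j+1}(x)+b_jP_j(x)+u_jP_{j-1}(x)=xP_j(x),
\]
and the $x_j$ are the eigenvalues of a self-adjoint extension of the corresponding Jacobi matrix $J$. We call $\mu$ \emph{rational} if $b_j=b(j)$ and $u_j=u(j)$ for all large $j$, where $b$ and $u$ are rational functions. We write $\N=\{0,1,2,\dots\}$.

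\subsection{The Krall--Charlier and Krall--Meixner measures}
Let $I,I'\subset\N$ be finite sets, possibly empty. Consider the following weights at the points $x=k\in\N\setminus I$:
\begin{align}
w(k)&=\frac{t^k}{k!}\prod_{i\in I}(k-i), && t>0,\label{Ch}\\
w(k)&=\frac{t^k\,\Gamma(k+\beta)}{k!}\prod_{i\in I}(k-i)\prod_{i\in I'}(k+\beta+i), && 0<t<1,\ \beta\in\mathbb R\setminus\Z,\label{Me}\\
w(k)&=t^k\prod_{i\in I'}(k-i), && 0<t<1,\ I'\subset I.\label{Ge}
\end{align}
Each defines a measure $\mu$ when it has constant sign. For \eqref{Ch} and \eqref{Me} see \cite{DI}. The weights \eqref{Ge} are limits at integer $\beta$, as studied in \cite{Dur}.

These measures are rational. Indeed, the monic Meixner polynomials are
\[
(\beta)_j\Big(\frac{t}{t-1}\Big)^j\,{}_2F_1(-j,-x;\beta;1-1/t).
\]
At $x=i\in\N$ the ${}_2F_1$ is a polynomial in $j$. At $x=-\beta-i$ it is $t^{-j}$ times a polynomial in $j$, by Pfaff's transformation. Christoffel's formula then shows that the recurrence coefficients of \eqref{Me} are rational in $j$, with degrees bounded independently of $\beta$. The same argument applies to \eqref{Ch}. To obtain \eqref{Ge}, take an integer $L$ with $I\subset\{0,\dots,L\}$. In \eqref{Me}, replace $I'$ by $\{L-i:0\le i\le L,\ i\notin I\setminus I'\}$ and let $\beta\to-L$. The moments converge to those of \eqref{Ge}, and a pointwise limit of rational functions of bounded degree is rational off a finite set.

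\subsection{The Stieltjes--Carlitz measures}
Let $\tau>0$. The six Stieltjes--Carlitz measures have the following masses at $x=k^2$:
\begin{equation}\label{SC}
\begin{aligned}
k\in\N+\tfrac12:&\qquad \frac1{\cosh\tau k},\qquad\frac{k^2}{\cosh\tau k},\qquad\frac{k}{\sinh\tau k};\\
k\in\N:&\qquad \frac{2-\delta_{k0}}{\cosh\tau k},\qquad\frac{k^2}{\cosh\tau k},\qquad\frac{k^3}{\sinh\tau k}.
\end{aligned}
\end{equation}
They come from the Fourier series of the Jacobi elliptic functions of nome $e^{-\tau}$. Their recurrence coefficients, listed in \cite[Section 2.2]{SS2}, are the values at $n=j$ or at $n=j+\frac12$ of
\begin{align}
b(n)&=\omega_1(n+\tfrac12)^2+\omega_2n^2, & u(n)&=\omega_1\omega_2\,n^2(n-\tfrac12)^2,\label{cn}\\
b(n)&=(\omega_1+\omega_2)(n+\tfrac12)^2, & u(n)&=\omega_1\omega_2\,n^2(n^2-\tfrac14).\label{sn}
\end{align}
Here $\{\omega_1,\omega_2\}$ is a pair of distinct positive numbers determined by $\tau$. The four weights containing $\cosh$ correspond to \eqref{cn}, with both orders of $\omega_1,\omega_2$. The other two correspond to \eqref{sn}.

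\subsection{The classification}
\begin{theorem}
The following conditions on $\mu$ are equivalent.
\begin{enumerate}
\item[(i)] The measure $\mu$ is rational, and there is an algebraic function $\varphi$ with $\varphi(j)=o(j^3)$ such that $x_j=\varphi(j)$ for infinitely many $j$.
\item[(ii)] Up to a constant factor and an increasing affine change of $x$, the measure $\mu$ is one of \eqref{Ch}, \eqref{Me}, \eqref{Ge}, \eqref{SC}.
\end{enumerate}
\end{theorem}
We have just seen that (ii) implies (i). From now on (i) is assumed. The letters $C$ and $\delta$ denote positive constants which may change from line to line.

\begin{remark}
Some restriction on the growth is needed for this list to be complete. The quartic birth and death process of Berg and Valent \cite{BV} has a rational measure supported on fourth powers.
\end{remark}

\section{Growth of the recurrence coefficients}
In this section, it is shown that
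\begin{equation}\label{growth}
b(n)\sim\bar b\,n^d,\qquad u(n)/n^{2d}\to\bar u,\qquad d\in\{1,2\},\quad \bar b>0,\quad 0\le4\bar u<\bar b^2 .
\end{equation}

Put $a_j=\sqrt{u_j}$, $a_0=0$ and $V_j=b_j-a_j-a_{j+1}$. In the orthonormal basis taken with alternating signs, the quadratic form of $J$ on finitely supported sequences is
\[
Q(y)=\sum a_j|y_j-y_{j-1}|^2+\sum V_j|y_j|^2 .
\]
Since $x_j\to+\infty$, the quotient $Q(y)/\|y\|^2$ tends to $+\infty$ when the support of $y$ recedes to infinity. Since the deficiency indices are at most one, the min-max principle for $Q$ gives $\mathcal N(x)=\#\{j:x_j\le x\}$ up to a bounded error.

In particular $b_j\to+\infty$, so $d=\deg b\ge1$. For a tent function supported on $[M,2M]$, the first sum contributes $O(a_M/M^2)$ to the quotient. Hence $\kappa=\lim4u_j/b_j^2\le1$. If $\kappa<1$, then $Q(y)+C\|y\|^2\asymp\sum(1+j)^d|y_j|^2$. Thus $x_j\asymp j^d$, and \eqref{growth} follows.

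It remains to exclude $\kappa=1$. In this case $a_j\sim aj^d$ is a Laurent series in $1/j$, and $V_j=vj^{d-1}+O(j^{d-2})$. The tent functions show that $d\ge2$, that $v\ge0$, and that $v>0$ if $d=2$. We use Dirichlet--Neumann bracketing on the dyadic blocks $[M,2M)$. On such a block, the $i$th eigenvalue of the first sum in $Q$ is of order $M^{d-2}i^2$. For $d=2$ this gives $\mathcal N(x)\asymp\sqrt x\log x$. This contradicts (i), because $\varphi$ behaves like a power.

For $d\ge3$, we claim that $Q(y)\ge\sum j^{1/2}|y_j|^2$ when the support of $y$ is far enough from the origin. This is clear if $v>0$. If $v=0$, put $\psi_j=j^{(1-d)/2}(\log j)^{1/2}$. For some constant $e$ one has
\[
\frac{(J\psi)_j}{\psi_j}=aj^{d-2}\Big(e+\frac1{4\log^2j}+O(1/j)\Big),
\]
and summation by parts gives
\[
Q(\psi\phi)=\sum a_j\psi_j\psi_{j-1}|\phi_j-\phi_{j-1}|^2+\sum\psi_j(J\psi)_j|\phi_j|^2.
\]
If $e<0$, a tent function of $\log j$ supported on $M\le j\le M^2$ makes $Q$ negative for large $M$. Hence $e\ge0$, which proves the claim.

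The indices $j>x^2$ therefore contribute $O(1)$ to $\mathcal N(x)$. Each of the $O(\log x)$ remaining blocks contributes at most $\min\{M,\,C+C(xM^{2-d})^{1/2}\}$. Thus $\mathcal N(x)=O(x^{1/d})$, which contradicts $\varphi(j)=o(j^3)$. This proves \eqref{growth}.

\section{The Floquet eigenvalues}
In this section, the recurrence operator is studied on an arbitrary \emph{class} $k+\Z\subset\C$. Its eigenvalues are found exactly when $\Im k$ is large.

\subsection{A differential realization}
Let $\cS y(n)=y(n+1)$. Apart from finitely many entries, a diagonal similarity brings $J$ to the form
\[
\cJ=A(n)\cS+b(n)+B(n)\cS^{-1},\qquad B(n)=n^d,\quad A(n)=u(n+1)/B(n+1).
\]
On the generating function $Y=\sum y(n)z^n$, the variable $n$ acts as $z\partial_z$ and $\cS$ acts as $z^{-1}$. The leading part of $\cJ$ is $p(z)(z\partial_z)^d$, with $p(z)=z+\bar b+\bar u/z$.

Put $v=(\Lambda/p)^{1/d}$. If $\bar u>0$, then $p$ is positive on the circle $|z|=\sqrt{\bar u}$, and $\Lambda>0$ is chosen so that $v$ has mean one there. If $\bar u=0$, take $\Lambda=\bar b$. Then $\zeta=\exp\int v\,dz/z$ is a conformal coordinate near the circle, respectively near $z=0$. We scale it so that $\mathcal C=\{|\zeta|=1\}$ is that circle, respectively a small analytic curve around $0$. With $D=\zeta\partial_\zeta$ one has $z\partial_z=vD$.

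Sequences on $k+\Z$ will be taken in the space $\zeta^kL^2(\mathcal C)$, their entries being given by Cauchy integrals. The curve $\mathcal C$ separates the roots of $z^2+\bar bz+\bar u$. By the Poincar\'e--Perron theorem, a solution of $\cJ y=xy$ lies in this space exactly when it is the minimal solution at both ends. For the same reason, the eigenvalues of $J$ on the corresponding space of one-sided sequences are the $x_j$.

The polynomial parts of $A,b,B$ give a differential operator with leading term $\Lambda D^d$. Conjugation by a zero-free holomorphic function $\chi_0$ turns it into $\Lambda(D+\gamma)^d+W_0$. Here $\gamma$ is a real constant and $W_0$ is a function, equal to zero if $d=1$. We rescale $x$ so that $\Lambda=1$, and we take $n+\gamma$ as the new variable $n$. The rows of $J$ are now labelled by $\gamma+\N$.

Write $Y=\zeta^k\chi_0\chi$ and expand the remaining parts of the coefficients in partial fractions. Then $\cJ$ acts on $\chi\in L^2$ as
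\begin{equation}\label{Lk}
L(k)=(k+D)^d+W,\qquad W=W_0+\sum_ic_i\big(v(k+D)+v_1-\nu_i\big)^{-r_i}z^{e_i}.
\end{equation}
The sum is finite, $r_i\ge1$ and $e_i\in\{0,-1\}$. The functions $v^{\pm1},v_1,W_0,z^{\pm1}$ are holomorphic near $\mathcal C$.

\subsection{Approximate eigenvalues}
For $\chi=\sum\hat\chi_j\zeta^j$, put $\|\chi\|_\sigma^2=\sum e^{2\sigma|j|}|\hat\chi_j|^2$. Fix $\sigma>0$ so small that the functions just listed are bounded multipliers for this norm. Let $\Pi_M$ be the projector on the modes $|j|\le M$. Let $W_M$ be obtained from $W$ by replacing $D$ with $D\Pi_M$, and put
\[
L_M=\Pi_M\big((k+D)^d+W_M\big)\Pi_M .
\]

Let $|k|\ge KM$, where $K$ is a large constant. The inverses occurring in $W_M$ are $O(1/k)$, both in $L^2$ and in the norm $\|\cdot\|_\sigma$. On the range of $\Pi_M$, the operator $(L_M-k^d)/(dk^{d-1})$ is therefore a perturbation of size $O(1/k)$ of a diagonal matrix with entries $j(1+O(1/K))$. Hence $L_M$ has a simple eigenvalue $k^d+\theta_M(k)$, where $\theta_M=O(k^{d-2})$ is holomorphic for $KM\le|k|\le\infty$. The eigenvector is $\chi_M=1+O(1/k)$ in the norm $\|\cdot\|_\sigma$, and the left eigenvector is $1+O(1/k)$ in $L^2$. All these estimates are uniform in $M$.

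If $\|\phi\|_\sigma\le C$, then $(1-\Pi_M)\phi$ and $(D-D\Pi_M)\phi$ are $O(e^{-\sigma M/2})$ in $L^2$. The resolvent identity therefore gives
\begin{equation}\label{quasi}
\big\|(L(k)-k^d-\theta_M)\chi_M\big\|\le Ce^{-\delta M}
\end{equation}
on any set of $k$ on which the inverses in \eqref{Lk} are uniformly bounded. The same estimate holds with $L_{M+1}$ in place of $L(k)$. Pairing it with the left eigenvector of $L_{M+1}$, one finds
\begin{equation}\label{step}
|\theta_{M+1}(k)-\theta_M(k)|\le Ce^{-\delta M},\qquad|k|\ge K(M+1).
\end{equation}

Define $\theta(k)=\theta_M(k)$ with $M=\lfloor|k|/2K\rfloor$. By \eqref{step} and Cauchy's inequalities, the coefficient of $k^{-i}$ in $\theta_M$ has a limit $t_i$ as $M\to\infty$. For $|k|\ge2K(M+1)$, the Taylor remainder of order $r$ of $\theta_{M+1}-\theta_M$ is at most $Ce^{-\delta M}(K(M+1)/|k|)^r$. Summing over $M$ yields the asymptotic expansion
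\begin{equation}\label{series}
\theta(k)\sim\sum_{i\ge0}t_ik^{-i}.
\end{equation}

\emph{If this series converges, with sum $\theta_\infty$, then}
\begin{equation}\label{exp}
\theta(k)-\theta_\infty(k)=O(e^{-\delta|k|}).
\end{equation}
To see this, increase $K$ so that $\theta_\infty$ is bounded for $|k|\ge K$; by \eqref{step} this changes $\theta$ only by an exponentially small term. The coefficient of $k^{-i}$ in $\theta_M-\theta_\infty$ is always $O((KM)^i)$. For $i\le\delta M/2$, with $\delta$ as in \eqref{step}, it is at most
\[
C\sum_{M'\ge M}e^{-\delta M'}\big(K(M'+1)\big)^i=O\big(e^{-\delta M}(KM)^i\big).
\]
Summing over $i$ for $|k|\ge2KM$ gives \eqref{exp}.

\subsection{The two half-lines}
Fix $\nu\in\C$, a large integer $N$ and a small $\eta>0$. For $|\ep|\le\eta/2$, let $\cJ_+$ and $\cJ_-$ be the restrictions of $\cJ$ to the sites $\nu+\ep+j$ with $j\ge N$ and with $j<-N$. These sites avoid all zeros and poles of the coefficients. For $l\in\nu+\Z$ put
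\[
\Omega_l=\{k^d:|k-l|\le\eta\}.
\]
The class $\nu+\Z$ is called \emph{resonant} if $d=2$ and $2\nu\in\Z$. In that case $\Omega_l=\Omega_{-l}$. Apart from this coincidence, the $\Omega_l$ are disjoint.

\emph{Outside a bounded set, the spectrum of $\cJ_\pm$ consists of one simple eigenvalue $\lambda_l(\ep)$ in each $\Omega_l$ with $\pm\Re l\gg0$. Uniformly in $\ep$, for large $|x|$ and $|l|$, one has}
\begin{gather}
\|(\cJ_\pm-x)^{-1}\|\le C\big(1+\operatorname{dist}(x,\operatorname{spec}\cJ_\pm)^{-1}\big),\label{res}\\
\lambda_l(\ep)=k^d+\theta(k)+O(e^{-\delta|k|}),\qquad k=l+\ep.\label{eig}
\end{gather}
\emph{The same holds for $J$ in place of $\cJ_+$, with $\nu=\gamma$ and $\ep=0$.}

Consider the operator $\widetilde\cJ=\cJ_-\oplus0\oplus\cJ_+$ on the whole class. It is obtained from \eqref{Lk} by deleting the singular diagonal entry, if there is one, from each $(z\partial_z-\nu_i)^{-1}$, and then changing finitely many matrix entries. Hence
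\[
\widetilde\cJ=(\nu+\ep+D)^d+\widetilde W,
\]
where $\widetilde W$ is bounded, depends continuously on $\ep$, and is compact if $d=1$. Outside the $\Omega_l$, the resolvent of the first term is $O(|x|^{1/d-1})$, and its product with $\widetilde W$ tends to zero in norm as $|x|\to\infty$. The resolvent of $\widetilde\cJ$ therefore obeys the same bound there. Its spectral projector for $\Omega_l$ is norm close to the unperturbed one.

The Cauchy projectors on the two half-lines are bounded and commute with $\widetilde\cJ$. Suppose that $\|\chi\|_\sigma\le C$ and $\Re l\to+\infty$. Moving the contour inwards shows that the component of $\zeta^{l+\ep}\chi_0\chi$ on the sites $j<N$ is exponentially small. The symmetric statement holds when $\Re l\to-\infty$. Taking traces of the projectors then gives the location of the spectra. The maximum principle in $\Omega_l$ gives \eqref{res}.

The same contour shift shows that the entries that were deleted or changed contribute only exponentially small terms in the proof of \eqref{quasi}. Thus \eqref{quasi} holds for $\widetilde\cJ$, with $k=l+\ep$ and $M=\lfloor|k|/2K\rfloor$. Projecting on the appropriate half-line and using \eqref{res}, one obtains \eqref{eig}. The argument is unchanged when $\cJ_+$ is replaced by $J$.

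\subsection{Exact eigenvalues}
After a shift of the argument of $\varphi$, condition (i) says that $\lambda_l(0)=\varphi(l)$ for infinitely many eigenvalues of $J$. By \eqref{series} and \eqref{eig}, the Puiseux expansion of $\varphi$ at infinity is $k^d+\sum t_ik^{-i}$. The series \eqref{series} is therefore convergent, and \eqref{exp} gives
\begin{equation}\label{phi}
k^d+\theta(k)=\varphi(k)+O(e^{-\delta|k|}).
\end{equation}

Let $\Im k\ge H$, with $H$ large. The inverses in \eqref{Lk} are then $O(1/H)$. The eigenvalues of the normal operator $(k+D)^d$ are separated by gaps much larger than $\|W\|$. Hence the spectrum of $L(k)$ consists of simple eigenvalues $E(k+j)$, $j\in\Z$, where $E(k)-k^d$ is bounded and holomorphic in the half-plane.

Pairing \eqref{quasi} with the left eigenvector and using \eqref{phi}, one finds $E(k)-\varphi(k)=O(e^{-\delta|k|})$. A holomorphic function which decays exponentially in a whole half-plane vanishes identically. We have thus shown:

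\emph{For $\Im k\ge H$, the eigenvalues of $\cJ$ on $k+\Z$ are simple, and they are exactly the numbers $\varphi(k+j)$, $j\in\Z$.}

\section{The characteristic function}
In this section, the preceding result is continued to all classes. This determines $\varphi$, restricts the zeros and poles of the coefficients, and gives a formula for the masses.

\subsection{Construction}
Put $\rho=1+|x|^{1/d}$, and let $\Re n\ge0$ and $|n|\ge C\rho$. Consider the recursion
\[
m(n)=\frac1{b(n)-x-u(n+1)m(n+1)} .
\]
In terms of $n^dm(n)$, it is a small perturbation of the map $t\mapsto1/(\bar b-\bar ut)$, which has an attracting fixed point $\xi>0$. By contraction it has a holomorphic solution with
\[
n^dm(n)=\xi\big(1+\alpha(x)/n+O(\rho^2/|n|^2)\big),
\]
where $\alpha$ is a polynomial of degree at most $2-d$. Define
\[
F(n,x)=\frac{\xi^nn^{\alpha}}{\Gamma(n)^d}\prod_{j\ge0}\frac{\xi\,\big(1+1/(n+j)\big)^{\alpha}}{(n+j)^d\,m(n+j)} .
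\]
Then $F(n+1)=m(n)F(n)$, so that
\[
F(n)=(b(n)-x)F(n+1)-u(n+1)F(n+2).
\]

This relation continues $F$ meromorphically to $\C^2$, with poles of bounded order on finitely many classes of $n$. The point $(n,x)$ is reached in $O(R)$ steps, where $R=1+\rho+|n|$. Hence $\log|F|\le CR\log R$ away from the poles. It follows that $F$ has order at most $1/d$ in $x$, and that $F(k+j,k^d)$ has order at most one in $k$ for each fixed $j$. The same construction at $n\to-\infty$ gives a function $G$ with the same properties and with
\[
G(n)=(b(n)-x)G(n-1)-u(n)G(n-2).
\]
Up to the diagonal similarity, $F(n+1)$ and $G(n-1)$ are the minimal solutions of $\cJ y=xy$ at $+\infty$ and at $-\infty$.

Introduce
\begin{gather*}
\ff(n)=\big(F(n),\,-u(n)F(n+1)\big),\qquad\bg(n)=\binom{G(n-1)}{G(n-2)},\\
\mathsf M(n)=\begin{pmatrix}b(n)-x&-u(n)\\1&0\end{pmatrix}.
\end{gather*}
One has $\ff(n)=\ff(n+1)\mathsf M(n)$ and $\bg(n+1)=\mathsf M(n)\bg(n)$. The characteristic function $\Delta(n,x)=\ff(n)\bg(n)$ is thus periodic in $n$. For $\Im n\ge H$ its zeros are the eigenvalues $\varphi(n+j)$. They are simple, since the diagonal entries of the resolvent are $G(n-1)F(n+1)/\Delta$.

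Near a given class we use the notation of Section 4.3. With $n=\nu+\ep$, write
\[
\Delta=\ff\,T\,\bg,\qquad T=\mathsf M(n+N-1)\cdots\mathsf M(n-N),
\]
where
\begin{align*}
\ff&=\ff(n+N)=F(n+N)\,\big(1,\,-u(n+N)m_+\big),\\
\bg&=\bg(n-N)=G(n-N-1)\binom1{m_-}.
\end{align*}
The vectors $\ff$ and $\bg$ are holomorphic in $(\ep,x)$ and never vanish. The matrix $T$ is polynomial in $x$ and rational in $\ep$, and $\det T=\prod_j u(n+j)$ does not depend on $x$. The functions $m_\pm$ are the corner entries of $(\cJ_\pm-x)^{-1}$.

Expanding the resolvents in powers of $1/x$ and using \eqref{res}, one gets for every $r$
\begin{equation}\label{weyl}
m_\pm=\sum_{i=1}^{r}m_{\pm,i}(\ep)\,x^{-i}+O(x^{-r})\big(1+\operatorname{dist}(x,\operatorname{spec}\cJ_\pm)^{-1}\big).
\end{equation}
The formal series in \eqref{weyl} are infinite continued fractions, hence not rational. The argument principle then gives the following property at $\ep=0$.

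\smallskip
\noindent(Z) \emph{If $\pp(x)$ is a nonzero polynomial column, the large zeros of $\ff\pp$ consist of one simple zero in each $\Omega_l$ with $\Re l\gg0$. If $\qq(x)$ is a nonzero polynomial row, the same holds for $\qq\bg$ with $\Re l\ll0$.}

\subsection{The spectrum is linear or quadratic}
Let $\mathcal X$ be the irreducible algebraic curve in the $(k,x)$ plane that contains the graph of $\varphi$. By analytic continuation, $\Delta$ vanishes on $\mathcal X$. The branches of $\mathcal X$ over $k=\infty$ are therefore $x=\varphi(k+j)$, with $j$ in a finite set $\Sigma$.

Suppose that $\mathcal X$ has a vertical asymptote. This is a branch $k=\nu+\ep(x)$, where $\ep(x)$ is a nonzero Puiseux series tending to $0$ as $x\to\infty$. Along it, put $\Phi=T\binom1{m_-}$. The equation $\Delta=0$ reads $\Phi_1=u(n+N)m_+\Phi_2$. Let $\Re l\to+\infty$. On $\partial\Omega_l$ one has $m_+\to0$, and $\|\Phi\|\ge|x|^{-C}$ because $T^{-1}$ has polynomial growth. Hence the formal expansion of $\Phi_2$ obtained from \eqref{weyl} is not zero.

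By Rouch\'e's theorem, the equation $x=\lambda_l(\ep(x))$ has a solution in $\Omega_l$. At this point the first entry of $\ff$ vanishes, hence so does the second entry of $T\bg$. By \eqref{weyl}, the point must be at distance $O(l^{-r})$, for every $r$, from the spectrum of $\cJ_-$. The class is therefore resonant. By \eqref{eig} and \eqref{phi}, both $\varphi(l+\ep)$ and $\varphi(-l+\ep)$ equal $x+O(l^{-r})$ there. If $k_\pm(x)$ are the two inverse branches of $\varphi$, it follows that
\[
k_+(x)+k_-(x)=2\ep(x)
\]
identically. In particular, $\ep(x)$ is the same for all vertical branches.

Now $\mathcal X$ has no horizontal asymptote, so the sum of all its branches $k(x)$ is a polynomial in $x$. These branches are the $k_\pm(x)-j$, $j\in\Sigma$, and the vertical ones. Their sum is a constant plus a positive multiple of $\ep(x)$, which is a contradiction.

Thus there is no vertical asymptote, and $\sum_{j\in\Sigma}\varphi(k+j)$ is a polynomial. Looking at the first negative power of $k$, one sees that $\varphi$ itself is a polynomial. After a translation of $x$, we have
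\[
\varphi(k)=k^d .
\]

\subsection{The zeros of $\Delta$}
Put
\[
S(n,x)=\begin{cases}\sin\pi(n-x),&d=1,\\ \sin\pi(n-\sqrt x)\,\sin\pi(n+\sqrt x),&d=2.\end{cases}
\]
\emph{The quotient $\Delta/S$ is holomorphic and has no zeros on $\C^2$.}

For $\Im n\ge H$, Hadamard's theorem shows that $\partial_x\log(\Delta/S)$ does not depend on $x$. This persists for all $n$, so the divisor of $\Delta/S$ consists of lines $n=\nu$. Fix $\nu$, and take $x$ large and purely imaginary. By \eqref{weyl}, on the circle $|\ep|=\eta/2$,
\[
\Delta=F(n+N)\,G(n-N-1)\,(-x)^{2N}(1+o(1)).
\]
The functions $F(n+N)$, $G(n-N-1)$ and $S$ have no zeros for $|\ep|\le\eta/2$. The winding number of $\Delta/S$ is thus zero. As $\eta$ can be taken arbitrarily small, the line $n=\nu$ is not in the divisor.

\subsection{Cancellation of the poles}
For a row $\mathbf v=(v_1,v_2)$, let $\mathbf v^\perp$ be the column $\binom{-v_2}{v_1}$. Let $r\ge0$ be the least integer such that $\widetilde T=\ep^rT$ is holomorphic, and put $T_0(x)=\widetilde T(0,x)$. This matrix is not zero; for $r=0$ this follows from Section 5.3. Its determinant is a constant.

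\emph{At a resonant class, $T_0$ is not invertible.} Suppose that it is. For large $l>0$, put
\[
\ff_*=(x-\lambda_l)\big(1,-u(n+N)m_+\big),\qquad\bg_*=(x-\lambda_{-l})\binom1{m_-}.
\]
These vectors are holomorphic and nowhere zero for $|\ep|\le\eta/2$, $x\in\Omega_l$. On each of the arcs $x=(\pm l+\ep)^2$ one has $\ff_*\widetilde T\bg_*=0$, so that
\[
\widetilde T\bg_*=c_\pm(\ep)\,\ff_*^\perp .
\]
The functions $c_\pm$ are holomorphic and have no zeros. Since the arcs meet at $\ep=0$, one has $c_+(0)=c_-(0)$.

Now let $|\ep|=\eta/2$. On the first arc, $x-\lambda_l$ is exponentially small by \eqref{eig} and \eqref{phi}, whereas $|x-\lambda_{-l}|\asymp l$. By \eqref{weyl}, $\ff_*$ is smaller than any power of $1/l$, while $\|\widetilde T\bg_*\|\ge l^{-C}$. Hence $1/c_+\to0$ as $l\to\infty$. On the second arc the roles are exchanged, and $c_-\to0$. By the maximum principle both limits hold at $\ep=0$, which is absurd.

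\emph{At every class, $T$ is holomorphic.} If $r>0$, then $\ff T_0\bg=0$ identically at $\ep=0$. A polynomial matrix of rank one is the product of a polynomial column and a polynomial row, so (Z) shows that $T_0$ is invertible. The class is then not resonant. Each zero of the first entry of $\ff$ is a zero of the second entry of $T_0\bg$, and this contradicts (Z).

Let $s_\nu$ be the order of $\det T$ at $\ep=0$. It is the number of zeros of $u$ in the class minus the number of poles. Therefore
\begin{equation}\label{count}
s_\nu\ge0,\qquad\sum_{\nu\in\C/\Z}s_\nu=\deg u\le2d .
\end{equation}
If $s_\nu>0$, we can write
\begin{equation}\label{rank1}
T_0=h\,\pp\,\qq,\qquad\Delta(\nu,x)=h\,\Delta_+\Delta_-,\qquad\Delta_+=\ff\pp,\quad\Delta_-=\qq\bg .
\end{equation}
Here $h(x)$ is a polynomial, and $\pp(x),\qq(x)$ are polynomial vectors without zeros. They are unique up to constant factors. If $s_\nu=1$, then $h$ is constant, since $\det T=O(\ep^2)$ at a zero of $h$.

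\emph{At a resonant class, $s_\nu\ge2$.} By (Z) and Section 5.3, both $\Delta_+$ and $\Delta_-$ vanish at $x=l^2$ for large $l$. At such a point $\ff T_0=0$ and $T_0\bg=0$, and the adjugate of $T_0$ is a multiple of $\bg\ff$. Hence $\partial_\ep\det T$ is a multiple of $\ff(\partial_\ep T)\bg=\partial_\ep\Delta$. The latter vanishes, because $S$ has a double point there.

Combining this with \eqref{count}, we obtain for $d=2$
\begin{equation}\label{two}
s_0=s_{1/2}=2,\qquad s_\nu=0\ \text{ for all other classes}.
\end{equation}
In all cases, $s_\nu\le2$.

\subsection{The masses}
Take $\nu=\gamma$ and $\ep=0$. Form the product of the matrices $\mathsf M$ of $J$ itself, from its first row to the site $\gamma+N-1$, with the convention $u_0=1$. Let $\pp_\mu$ and $\tilde\pp_\mu$ be its columns. Their determinant is a nonzero constant, and the entries of $\pp_\mu$ are $\pm P_N$ and $\mp P_{N-1}$. If $\mu$ is normalized, then
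\begin{equation}\label{stiel}
\int\frac{d\mu(t)}{t-x}=-\frac{\ff\tilde\pp_\mu}{\ff\pp_\mu}.
\end{equation}

\emph{One has $s_\gamma>0$, and one can take $\pp=\pp_\mu$ in \eqref{rank1}.} By (i), both $\ff\pp_\mu$ and $\ff T_0\bg$ vanish at infinitely many points $x=l^d$ with $l>0$. Suppose that the class is not resonant. The determinant $\det(\pp_\mu,T_0\bg)$ vanishes at these points, and it is a polynomial row applied to $\bg$. By (Z) that row is zero, which is the claim. If the class is resonant, then $s_\gamma=2$, and $\ff\pp$ vanishes at all large points $l^2$. The polynomial $\det(\pp_\mu,\pp)$ then has infinitely many zeros, and the claim follows again.

The support of $\mu$ is thus the zero set of $\Delta_+$. At a mass point $x=l^d$ one has $\ff^\perp=\vartheta_l\,\pp$ for some scalar $\vartheta_l$, and \eqref{stiel} gives the mass
\begin{equation}\label{mass}
w(l)=\mathrm{const}\cdot\vartheta_l/\Delta_+'(l^d).
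\end{equation}

To compute $\vartheta_l$, let $U$ be a solution of $U(n+1)=u(n)U(n)$ made of an exponential and of Gamma functions, with no zeros or poles for large $\Re n$. The column $U(n)\ff(n)^\perp$ satisfies the same recursion as $\bg(n)$. Since $\Delta(k,k^d)=0$, there is a function $c$ such that
\begin{equation}\label{c}
\bg(n,k^d)=c(k)\,U(n)\,\ff(n,k^d)^\perp,\qquad n\in k+\Z .
\end{equation}
Near a given class, this relation and its product with the adjugate of $T$ read
\[
T\bg=c\,U\,\ff^\perp,\qquad(\det T)\,\bg=c\,U\,(\ff T)^\perp,
\]
with $U=U(n+N)$. Hence $c$ is entire. By Section 5.1 it has order at most one. Its multiplicity at a point $l\in\nu+\Z$ lies between $0$ and $s_\nu$. When $s_\nu>0$, one has moreover
\begin{equation}\label{ord}
\begin{aligned}
\operatorname{ord}_lc=0&\iff(h\Delta_-)(l^d)\ne0,\\
\operatorname{ord}_lc=s_\nu&\iff(h\Delta_+)(l^d)\ne0 .
\end{aligned}
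\end{equation}
Since $s_\nu\le2$, this determines all the zeros of $c$.

\section{Linear case. The Charlier and Meixner polynomials}
In this section, we take $d=1$ and obtain the weights \eqref{Ch}--\eqref{Ge}.

A common translation of $n$ and $x$ allows us to assume that $\gamma\in\Z$. By Section 5.3, each integer is a simple zero of exactly one of $h,\Delta_+,\Delta_-$, and these functions have no other zeros. By (Z) and a further integer translation, the zero set of $\Delta_+$ is $\N\setminus I$ with $I$ finite, and the zeros of $h$ lie in $I$.

Write $\doteq$ for equality up to a factor $e^{ak+a'}$ with complex $a,a'$. Hadamard's theorem gives
\[
h(k)\Delta_-(k)\doteq\frac1{\Gamma(k+1)}\prod_{i\in I}(k-i).
\]
At a mass point, \eqref{c} shows that $\vartheta_k$ is a constant multiple of $h\Delta_-/c$. At these points one also has $h\Delta_-\Delta_+'=\partial_x\Delta\doteq1$. Formula \eqref{mass} becomes
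\[
w(k)\doteq\frac{h(k)^2\Delta_-(k)^2}{c(k)},\qquad k\in\N\setminus I .
\]
By \eqref{count} there are three possibilities, and in each of them $c$ is given by \eqref{ord}.
\begin{itemize}
\item One has $s_0=1$, and $s_\nu=0$ for the other classes. Then $h$ is constant and $c\doteq\Delta_-$. This gives \eqref{Ch}.
\item One has $s_0=s_\nu=1$ for a second class, which is real because $u$ is real. Then $h$ is constant and $c\doteq\Delta_-\Delta_-^{(\nu)}$, where the superscript refers to the second class. By (Z), the zero set of $\Delta_-^{(\nu)}$ is $\{-\beta-i:i\in\N\setminus I'\}$ for some $\beta\notin\Z$ and some finite $I'$. Thus
\[
1/\Delta_-^{(\nu)}(k)\doteq\Gamma(k+\beta)\prod_{i\in I'}(k+\beta+i).
\]
This gives \eqref{Me}.
\item One has $s_0=2$. Then $c\doteq h\Delta_-^2$ and $w\doteq h$. This gives \eqref{Ge}.
\end{itemize}
The exponential factor is the $t^k$ in these formulas. Positivity of the masses for large $k$ gives $t>0$. In the last two cases, finiteness of the moments gives $t<1$. The theorem is proved for $d=1$.

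\section{Quadratic case. The Stieltjes--Carlitz polynomials}
In this section, we take $d=2$. The measure is first shown to be a rational modification of a Stieltjes--Carlitz measure. It is then shown that the only modifications which preserve rationality lead back to the list \eqref{SC}.

\subsection{Elliptic weights}
Since $s_\gamma>0$, the class of $\gamma$ is resonant by \eqref{two}. By \eqref{ord}, the zeros of $c$ lie in $\frac12\Z$ and have the same multiplicity at $l$ and at $-l$. This multiplicity is one for all large $l$. Since $c$ is real on the real axis, Hadamard's theorem gives
\[
c(k)=e^{\tau k}\,k^{\iota}\,R_1(k^2)\sin2\pi k ,
\]
where $\tau$ is real, $\iota\in\{0,1\}$ and $R_1$ is rational. The functions $\Delta_\pm$ have order at most $1/2$ and the same large zeros, so $\Delta_-/\Delta_+$ is rational.

Let $l\in\gamma+\Z$ be large. Differentiate $T\bg=c\,U\ff^\perp$ at $\ep=0$ along the two arcs $k=\pm l+\ep$, $x=k^2$, and subtract. The terms $\partial_\ep(T\bg)$ cancel, and there remains
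\[
4l\,h(l^2)\,\Delta_-'(l^2)=U(\gamma+N)\,\vartheta_l\,\big(c'(l)-c'(-l)\big).
\]
Substituting in \eqref{mass}, one finds for large $l$
\[
w(l)=R_2(l^2)\frac{l}{\sinh\tau l}\quad(\iota=0),\qquad w(l)=\frac{R_2(l^2)}{\cosh\tau l}\quad(\iota=1),
\]
with $R_2$ rational. One has $\tau\ne0$. For $\iota=0$ this holds because $\Delta_-'(l^2)\ne0$, and for $\iota=1$ because the moments are finite. Hence there are a measure $\mu^0$ in the list \eqref{SC} and nonzero polynomials $\pi_0,\pi_1$ such that
\begin{equation}\label{mod}
\pi_0(x)\,\mu^0=\pi_1(x)\,\mu .
\end{equation}

\subsection{A rational intertwining operator}
Let $P^0_j$ be the monic orthogonal polynomials of $\mu^0$. By \eqref{mod} and orthogonality,
\begin{equation}\label{conn}
\pi_0(x)P_j(x)=\sum_{|i|\le i_0}\ell_i(j)P^0_{j+i}(x),
\end{equation}
with $i_0$ independent of $j$. \emph{The coefficients $\ell_i(j)$ are rational in $j$ for large $j$.} They are determined by a fixed number of top coefficients of $P_j$ and of the $P^0_{j+i}$, and the latter are polynomials in $j$. It is therefore enough to show that each power sum of the zeros of $P_j$ is rational for large $j$.

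The $r$th power sum is the trace of the $r$th power of the $j\times j$ truncation of $J$. When the site $n$ is added, it increases by a rational function $\varrho(n)$. This function is the sum of the weights of the closed paths of length $r$ whose highest site is $n$. Near any class, the upper left entry of $T$ is the characteristic polynomial of the block of $\cJ$ on the sites $\nu+\ep+i$, $-N\le i<N$. It is holomorphic by Section 5.4, hence so is the trace of the $r$th power of this block. For large $N$, this trace differs from $\sum_i\varrho(\nu+\ep+i)$ by a holomorphic function. The principal parts of $\varrho$ in each class therefore add up to zero. Consequently $\varrho(n)=R(n+1)-R(n)$ for some rational $R$, as required.

From now on, write the recurrence operators of $\mu$ and $\mu^0$ in the monic form $\cS+b+u\cS^{-1}$, and denote them by $\mathcal K$ and $\mathcal K^0$. By \eqref{conn}, the operator $\cL=\sum\ell_i\cS^i$ is nonzero, has rational coefficients and satisfies
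\begin{equation}\label{inter}
\cL\,\mathcal K^0=\mathcal K\,\cL .
\end{equation}

\subsection{Rigidity}
We first find all rational factorizations
\begin{equation}\label{fact}
\mathcal K^0-x_*=(\cS+r_1)(1+r_2\cS^{-1}),\qquad x_*\in\C,
\end{equation}
of the operators \eqref{cn} and \eqref{sn}. With $b,u$ as in those formulas, the conditions are $r_1r_2=u$ and $r_1(n)+r_2(n+1)=b(n)-x_*$. Here $-r_2$ is the ratio $y(n)/y(n-1)$ of a hypergeometric solution. Petkov\v sek's theorem \cite{Pet}, for a recurrence with polynomial coefficients and leading coefficient one, states that such a ratio is a polynomial divisor of $u(n)$ times $R(n)/R(n-1)$, with $R$ a polynomial.

Comparing leading terms, one finds
\[
r_2=\omega(n-z_1)(n-z_2)\frac{R(n)}{R(n-1)},\qquad r_1=\omega'(n-z_3)(n-z_4)\frac{R(n-1)}{R(n)},
\]
where the $z_i$ are the zeros of $u$ and $\{\omega,\omega'\}=\{\omega_1,\omega_2\}$. Put $s=\deg R+z_3+z_4$, so that $s\ge-\frac12$. The coefficient of $n$ in $b$ must equal
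\[
\omega\,(2+s-z_1-z_2-z_3-z_4)-\omega's .
\]
For \eqref{sn}, and for \eqref{cn} with $\omega=\omega_2$, this gives $(\omega-\omega')(1+s)=0$, which is impossible. For \eqref{cn} with $\omega=\omega_1$ it gives $s=0$, so that $\deg R=z_3=z_4=0$. The only factorization is thus
\[
x_*=0,\qquad r_1=\omega_2n^2,\qquad r_2=\omega_1(n-\tfrac12)^2 .
\]
Exchanging its two factors gives \eqref{cn} again, with $\omega_1,\omega_2$ interchanged and $n$ replaced by $n-\frac12$.

We now reduce $\cL$ by the usual Darboux argument; compare \cite{CS}. Suppose that $\cL$ has more than one term. Its kernel on germs of sequences at $+\infty$ is nonzero and finite-dimensional. By \eqref{inter}, it contains an eigenvector $y$ of $\mathcal K^0$, with some eigenvalue $x_*$. Divide $\cL$ on the right by $\mathcal K^0-x_*$. If the remainder is zero, the quotient is a shorter operator satisfying \eqref{inter}. Otherwise the remainder is a multiple of an operator $1+r_2\cS^{-1}$ that annihilates $y$. This operator divides both $\cL$ and $\mathcal K^0-x_*$ on the right. The quotient of $\cL$ is then a shorter operator satisfying \eqref{inter}, with the two factors of \eqref{fact} exchanged. In both cases $\mathcal K^0$ remains a Stieltjes--Carlitz operator, up to a shift of the index.

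After finitely many steps one has $\cL=\ell(j)\cS^i$, and \eqref{inter} forces $\ell$ to be constant. Up to a shift of the index, the recurrence coefficients of $\mu$ therefore coincide for large $j$ with those of a measure $\mu^1$ in the list \eqref{SC}.

Both measures satisfy (i), and they have the same matrix $T$. By Section 5.5, the columns $\pp_\mu$ and $\pp_{\mu^1}$, taken at the same site, are proportional. The two families thus share pairs of consecutive polynomials of arbitrarily large degree. Two consecutive polynomials determine all earlier recurrence coefficients by the Euclidean algorithm. Hence $\mu$ is a multiple of $\mu^1$. This completes the proof of the theorem.

\begin{remark}
Let $L$ be the hypergeometric operator and $X$ the multiplication by its variable. The Heun operator $\tau_1XL+\tau_2LX+\tau_3X+\tau_4L+\tau_0$ of \cite{GVZ}, with $\tau_1+\tau_2=1$, has a rational tridiagonal matrix in the basis of Jacobi polynomials. Suppose that the products of its opposite off-diagonal entries are positive. For $\tau_4=0$ it is the Wilson matrix of \cite{GIVZ}. For $\tau_4\notin[-1,0]$ it satisfies \eqref{growth} with $d=2$, up to sign. Its eigenvalues are then an algebraic function of the index only if it is a Stieltjes--Carlitz matrix, up to an affine transformation.
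\end{remark}

\section{Conclusion}
We have classified the rational Jacobi matrices whose eigenvalues tend to $+\infty$ and follow an algebraic law of less than cubic growth. Those with linear spectrum are the Charlier and Meixner matrices and their Krall extensions. The only others are the six elliptic families of Stieltjes and Carlitz, which are thereby characterized by their spectrum.

Spectra of cubic or faster growth are not treated here. They include indeterminate moment problems such as the quartic one of \cite{BV}, and the half-plane argument of Section 4.4 does not apply to them. Spectra with a finite accumulation point are also left open. It would be interesting to obtain similar results for entries that are rational in $q^n$, and for finite matrices depending rationally on their size, where the Racah polynomials should appear.

\end{document}
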